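\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\osc}{osc}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\snm}[1]{\lvert #1\rvert}
\newcommand{\X}{\mathcal X}
\newcommand{\dd}{\mathsf d}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Sharp convergence rates of discontinuous Galerkin methods for a control constrained problem governed by a time fractional diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a distributed optimal control problem with box constraints for a time fractional diffusion equation of order $\alpha\in(0,1)$. The initial value need only be square integrable. The problem is discretized variationally, with linear finite elements in space and discontinuous polynomials of degree $k$ on a graded grid with $2M$ time steps. For targets that are smooth in time, the control error is $O(h^2+M^{-\min\{k+1,\,3/2+2\alpha\}})$, and the state converges in time with order $\min\{k+1,\,3/2+\alpha\}$. An arbitrarily small loss occurs only when the two entries of a minimum coincide. Less regular targets are also covered, and nothing is assumed about the active sets. An example with a smooth target shows that both temporal orders are optimal for every $k$.
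\end{abstract}

\section{Introduction}
Fix $0<\alpha<1$, $T>0$, $\nu>0$, real numbers $u_*<u^*$, and a bounded convex polytope $\Omega\subset\mathbb R^d$ with $d\le3$. Write $I=(0,T)$ and $H=L^2(\Omega)$, and let $\nm{\cdot}$ be the norm of $L^2(I;H)$. Given $y_0\in H$ and $y_d\in L^2(I;H)$, the problem is
\begin{equation}\label{eq:model}
\min_{u\in U_{\rm ad}}\ \frac12\nm{y-y_d}^2+\frac\nu2\nm{u}^2,\qquad
U_{\rm ad}:=\{v\in L^2(I;H):\ u_*\le v\le u^*\text{ a.e.}\},
\end{equation}
where the state $y$ solves
\begin{equation}\label{eq:state}
\D_{0+}^\alpha(y-y_0)-\Delta y=u\quad\text{in }\Omega\times I,\qquad y=0\quad\text{on }\partial\Omega\times I.
\end{equation}
Here $\D^\alpha_{0+}$ is the Riemann--Liouville derivative.

The optimal control is a pointwise truncation of a multiple of the co-state, so it has kinks in general. The variational discretization of Hinze \cite{Hinze} avoids approximating these kinks directly. For the heat equation with controls depending only on time, second order in time was obtained in \cite{MV,DHV}, and Springer and Vexler \cite{SV} reached almost third order by post-processing. For uncontrolled fractional diffusion, Galerkin methods in time, including methods of higher degree, are analyzed in \cite{LiXu,Mustapha,LLX,ZZJZ,EFW}.

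Less is known for \eqref{eq:model}. Zhou and Gong \cite{ZG} analyzed the spatial semidiscretization. For $y_0=0$, Jin, Li and Zhou \cite{JLZ} proved the rate $O(h^2+\tau^{\min\{1/2+\alpha-\epsilon,1\}})$ for the L1 scheme and for backward Euler convolution quadrature. Related models are treated in \cite{GW,ZLZ} and, with a variable exponent and an integral constraint, in \cite{LLQ}. The closest work is that of Wang, Li and Xie \cite{WLX}, who use piecewise constants on a graded temporal grid. For $y_d\in H^1(I;H)$ and $y_0\in\dot H^{2r}$ with $0<r<\min\{1/2,(1-\alpha)/\alpha\}$, their main theorem states that
\begin{equation}\label{eq:old}
\nm{u-U}+\nm{y-Y}\lesssim h^{\min\{2,\,1/\alpha+2r\}}+M^{-1},
\end{equation}
where $U$ and $Y$ are the discrete control and state. They also observe numerically that the control can converge faster in $h$ than \eqref{eq:old} predicts. We know of no estimate for \eqref{eq:model} that goes beyond first order in time under assumptions on the data alone.

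This paper treats the same discretization with polynomials of any degree $k\ge0$ in time. Let $y_0\in\dot H^{2r}$ with $0\le r\le1$, and let $y_d\in H^s(I;H)$ with $s>1/2$ (a larger class of targets is allowed below). On suitably graded grids we prove
\begin{align*}
\nm{u-U}&\lesssim h^2+M^{-\min\{k+1,\ s+\alpha,\ 3/2+2\alpha\}},\\
\nm{y-Y}&\lesssim h^{\min\{2,\,1/\alpha+2r\}}+M^{-\min\{k+1,\ s+\alpha,\ 3/2+\alpha\}},
\end{align*}
up to an arbitrarily small loss in the borderline cases specified in Section~\ref{sec:disc}. This improves \eqref{eq:old} in three ways.
\begin{itemize}
\item The control is second order accurate in space for every $y_0\in L^2(\Omega)$ and every $\alpha$. This applies in particular to the scheme of \cite{WLX}.
\item For the data of \cite{WLX}, piecewise linears have order $1+\alpha$ in time. For smooth targets the control has order $2$ if $k=1$ and $\alpha>1/4$, order $3$ if $k=2$ and $\alpha>3/4$, and order $3/2+2\alpha$ for all $\alpha$ if $k\ge3$.
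\item For smooth targets the temporal orders are matched by lower bounds. In particular, no degree $k$ gives more than $3/2+2\alpha$ for the control or $3/2+\alpha$ for the state.
\end{itemize}

The grids and the energy argument come from \cite{WLX,LLX}, and a bootstrap through the optimality system was already used in \cite{JLZ,WLX}. That bootstrap stops at one time derivative of the control. We continue it to the Nikolskii exponent $3/2$, in spaces that tolerate singularities at both ends of $I$. The role of $3/2$ for truncations of scalar functions is known from \cite{BM,Oswald,Savare,BLS}. A duality argument then shows that the control inherits the state error only in a weaker norm; compare \cite{MV,DHV} for the heat equation.

Section~\ref{sec:pre} fixes the spaces and the weak formulation. Section~\ref{sec:regu} establishes the regularity of the optimal solution, Section~\ref{sec:disc} the error estimates, and Section~\ref{sec:sharp} the lower bounds. Appendix~\ref{sec:app} contains the kernel estimates.

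\section{Preliminaries}\label{sec:pre}
Let $A=-\Delta$ with homogeneous Dirichlet conditions, with eigenpairs $(\lambda_i,\phi_i)_{i\ge1}$ orthonormal in $H$. The space $\dot H^\mu$ is the domain of $A^{\mu/2}$, normed by $\nm{A^{\mu/2}\cdot}_H$. The inner product of $L^2(I;H)$ is $(\cdot,\cdot)$. Functions on $I$ are extended by zero in convolutions, and $\check F(t):=F(-t)$. We write $\dd_\delta v(t):=v(t+\delta)-v(t)$.

\medskip\noindent\textbf{Sobolev and Nikolskii spaces.}
For $0<\beta<1$, $\snm{\cdot}_{H^\beta}$ is the Slobodeckij seminorm. For $\beta>0$, the space $B^\beta=B^\beta_{2,\infty}(0,1;H)$ has the norm
\[
\nm{v}_{B^\beta}:=\nm{v}_{L^2(0,1;H)}+\sup_{0<\delta<1/m}\delta^{-\beta}\nm{\dd_\delta^mv}_{L^2(0,1-m\delta;H)},
\]
where all integers $m>\beta$ give equivalent norms. We use the following standard facts; see \cite[Chapters 2 and 6]{DL} and, for vector valued functions, \cite{Amann}. First, $H^{\beta}\subset B^{\beta}\subset H^{\beta_0}$ for $0\le\beta_0<\beta$. Second, for $0\le\beta_0<\beta<\beta_1$ and $\delta>0$,
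\begin{equation}\label{eq:K}
\inf_{v=v_0+v_1}\big(\nm{v_0}_{H^{\beta_0}}+\delta^{\beta_1-\beta_0}\nm{v_1}_{H^{\beta_1}}\big)\le C\delta^{\beta-\beta_0}\nm{v}_{B^\beta}.
\end{equation}
Third, for $\chi\in C_c^\infty(0,1)$ and $m>\beta$,
\begin{equation}\label{eq:cut}
\nm{\dd_\delta^m(\chi v)}_{L^2(\mathbb R;H)}\le C_\chi\delta^\beta\nm{v}_{B^\beta}.
\end{equation}

For an interval $J=(c,c+\ell)$ put $\nm{v}_{\beta,J}:=\nm{v(c+\ell\,\cdot)}_{B^\beta}$. We cover $I$ by the intervals
\[
J_j:=(2^{-j-2}T,\ 3\cdot2^{-j-2}T),\qquad J_{-j}:=T-J_j\qquad(j\ge0).
\]
The length of $J_j$ is $\ell_j=2^{-\snm j-1}T$, and $\operatorname{dist}(J_i,J_j)\ge\ell_j/8$ if $\snm{i-j}\ge2$. Fix a partition of unity $\chi_j\in C_c^\infty(J_j)$ on $I$ whose members, after rescaling to $(0,1)$, form a bounded subset of $C_c^\infty(0,1)$. Define $\X^0:=L^\infty(I;H)$ and, for $\beta>0$,
\[
\X^\beta:=\Big\{v:\ \nm{v}_{\X^\beta}:=\nm{v}_{L^\infty(I;H)}+\sup_{j\in\mathbb Z}\nm{v}_{\beta,J_j}<\infty\Big\}.
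\]
These spaces decrease as $\beta$ increases.

\begin{remark}\label{rem:X}
By scaling and the Sobolev embedding, $H^s(I;H)\subset\X^s$ continuously for $s>1/2$. Moreover, a bounded function belongs to every $\X^\beta$ if $\nm{v^{(m)}(t)}_H\le C_m\min\{t,T-t\}^{-m}$ for all $m$.
\end{remark}

\medskip\noindent\textbf{Fractional calculus operators.}
For $0<\gamma<1$ let
\[
\D_{0+}^\gamma v(t):=\frac{\mathrm d}{\mathrm dt}\int_0^t\frac{(t-\xi)^{-\gamma}}{\Gamma(1-\gamma)}v(\xi)\,\mathrm d\xi,\qquad
\D_{T-}^\gamma v(t):=-\frac{\mathrm d}{\mathrm dt}\int_t^T\frac{(\xi-t)^{-\gamma}}{\Gamma(1-\gamma)}v(\xi)\,\mathrm d\xi .
\]

\begin{lemma}[\cite{ER,LiXu}]\label{lem:ER}
The form $a(v,w):=(\D_{0+}^{\alpha/2}v,\D_{T-}^{\alpha/2}w)$ is bounded and coercive on $H^{\alpha/2}(I)$, and hence on $H^{\alpha/2}(I;H)$. It coincides with the duality pairings $\langle\D^\alpha_{0+}v,w\rangle$ and $\langle\D^\alpha_{T-}w,v\rangle$.
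\end{lemma}

Consequently $\mathcal B(v,w):=a(v,w)+(A^{1/2}v,A^{1/2}w)$ is bounded and coercive on
\[
W:=H^{\alpha/2}(I;H)\cap L^2(I;\dot H^1).
\]
For $g\in L^2(I;H)$ define $Sg,\,S^*g,\,z\in W$ by
\begin{equation}\label{eq:weak}
\mathcal B(Sg,w)=(g,w)=\mathcal B(w,S^*g),\qquad \mathcal B(z,w)=a(y_0,w)\qquad\forall w\in W.
\end{equation}
The weak solution of \eqref{eq:state} is $y=Su+z$. Eigenfunction expansion gives the usual representations \cite{Jin,WLX}
\begin{equation}\label{eq:rep}
Sg=E*g,\qquad S^*g=\check E*g,\qquad z(t)=\sum_i\zeta_{\lambda_i}(t)(y_0,\phi_i)_H\,\phi_i .
\end{equation}
Here $E(t)\phi_i=e_{\lambda_i}(t)\phi_i$, and the scalar functions $e_\lambda$ and $\zeta_\lambda$ are given in Appendix~\ref{sec:app}.

\section{Regularity}\label{sec:regu}
Put $\Pi v:=\min\{u^*,\max\{u_*,v\}\}$. Problem \eqref{eq:model} is strictly convex, and its unique solution is characterized (cf.\ \cite{Tr,WLX}) by
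\begin{equation}\label{eq:opt}
y=Su+z,\qquad p=S^*(y-y_d),\qquad u=\Pi(-p/\nu).
\end{equation}
From now on $u$, $y$ and $p$ denote this solution. For $s>0$ set
\[
\theta_1:=\min\{s+\alpha,\ 3/2+\alpha\},\qquad\theta_2:=\min\{s+\alpha,\ 3/2+2\alpha\}.
\]

\begin{theorem}\label{thm:regu}
If $y_0\in H$ and $y_d\in\X^s$ with $s>0$, then
\[
u\in\X^{\theta_1-\alpha},\qquad y\in\X^{\theta_1},\qquad y-y_d\in\X^{\theta_2-\alpha},\qquad p\in\X^{\theta_2}.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:regu}}
We first show that $S$ and $S^*$ gain $\alpha$ derivatives. Let $c_j$ be the midpoint of $J_j$.

\begin{lemma}\label{lem:smooth}
Let $\mu\in\{0,1/2\}$ and $\kappa:=\alpha(1-\mu)$, and let $v=A^\mu Sg$ or $v=A^\mu S^*g$. Then, for $\beta\ge0$, $j\in\mathbb Z$ and $t,t'\in I$,
\begin{align}
\nm{v}_{\kappa,I}&\le C\nm{g},\label{eq:s1}\\
\nm{v(t)-v(t')}_H&\le C\snm{t-t'}^\kappa\nm{g}_{\X^0},\label{eq:s2}\\
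\nm{v-v(c_j)}_{\beta+\kappa,J_j}&\le C\ell_j^\kappa\nm{g}_{\X^\beta}.\label{eq:s3}
\end{align}
In particular, $S$ and $S^*$ map $\X^\beta$ boundedly into $\X^{\beta+\alpha}$.
\end{lemma}
\begin{proof}
We have $v=F*g$ with $F=A^\mu E$ or $F=A^\mu\check E$. By \eqref{eq:ker}, the operator norm of $F^{(m)}(t)$ is at most $C_m\snm t^{\kappa-1-m}$ for $t\neq0$. Since $0<\kappa<1$, treating $\snm t<2\delta$ and $\snm t>2\delta$ separately gives
\begin{equation}\label{eq:dF}
\nm{\dd_\delta F}_{L^1(\mathbb R;\mathcal L(H))}\le C\delta^\kappa .
\end{equation}
Young's inequality now yields \eqref{eq:s1}, \eqref{eq:s2} and $\nm v_{\X^0}\le C\nm g_{\X^0}$.

For \eqref{eq:s3}, assume $\nm g_{\X^\beta}=1$ and write $\ell=\ell_j$. The $L^2$ part of the norm is bounded by \eqref{eq:s2}. Take an integer $m>\beta+1$ and $0<\delta<\ell/m$. Split $g=g_1+g_2$ with $g_1:=(\chi_{j-1}+\chi_j+\chi_{j+1})g$. Since $\dd^m_\delta(F*g_1)=\dd_\delta F*\dd_\delta^{m-1}g_1$, estimate \eqref{eq:dF} and the rescaled form of \eqref{eq:cut}, which is trivial for $\beta=0$, give
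\[
\ell^{-1/2}\nm{\dd_\delta^m(F*g_1)}_{L^2(\mathbb R;H)}\le C\delta^\kappa(\delta/\ell)^\beta=C\ell^\kappa(\delta/\ell)^{\beta+\kappa}.
\]
The function $g_2$ vanishes within distance $\ell/8$ of $J_j$. Hence, for $t\in J_j$,
\[
\nm{(F*g_2)^{(m)}(t)}_H\le C\int_{\ell/8}^\infty\xi^{\kappa-1-m}\,\mathrm d\xi\le C\ell^{\kappa-m}.
\]
The $m$th differences of $F*g_2$ inside $J_j$ are therefore at most $C\ell^\kappa(\delta/\ell)^m$. As $m>\beta+\kappa$, this proves \eqref{eq:s3}.
\end{proof}

The next lemma adapts the scalar truncation estimates of \cite{BM,Oswald,Savare,BLS} to our setting. We give a direct proof, based on Rolle's theorem, of the form we need.

\begin{lemma}\label{lem:trunc}
If $0<\beta\le3/2$ and $\beta<\beta'$, then
\[
\nm{\Pi v}_{\X^\beta}\le C\big(\nm{\Pi0}_H+\nm v_{\X^{\beta'}}\big)\qquad\forall v\in\X^{\beta'}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $3/2<\gamma<2$, $c\in\mathbb R$ and $0<\delta<1/2$. We claim that every scalar $v\in H^\gamma(0,1)$ satisfies
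\begin{equation}\label{eq:scalar}
\nm{\dd_\delta^2(v-c)_+}_{L^2(0,1-2\delta)}\le C_\gamma\delta^{3/2}\nm v_{H^\gamma(0,1)}.
\end{equation}
By the Sobolev embedding and scaling, $v\in C^1[0,1]$ and $\osc_Lv'\le C\snm{v'}_{H^{\gamma-1}(L)}$ for every interval $L\subset[0,1]$.

Put $K_i:=[i\delta,(i+3)\delta]\cap[0,1]$, and let $t\in[i\delta,(i+1)\delta]\cap[0,1-2\delta]$. If $v-c$ has no zero in $K_i$, then $\snm{\dd^2_\delta(v-c)_+(t)}\le\snm{\dd_\delta^2v(t)}$. These indices together contribute at most $C\delta^{2\gamma}\nm v_{H^\gamma}^2$ to the square of the left side of \eqref{eq:scalar}. For any other index we use $\snm{\dd^2_\delta(v-c)_+(t)}\le2\delta\max_{K_i}\snm{v'}$, so its contribution is at most $4\delta^3\max_{K_i}\snm{v'}^2$.

Sort these other indices by their residue modulo $4$. One class gives disjoint intervals $K^1<\dots<K^N$, each containing a zero of $v-c$. For $l<N$, the convex hull $L^l$ of $K^l\cup K^{l+1}$ contains a zero of $v'$ by Rolle's theorem. Each point lies in at most two of the $L^l$. Therefore
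\[
\sum_{l=1}^N\max_{K^l}\snm{v'}^2\le\sum_{l<N}(\osc_{L^l}v')^2+\nm{v'}_{L^\infty}^2\le C\nm v^2_{H^\gamma},
\]
and \eqref{eq:scalar} follows.

\emph{Step 2.} Note that $\Pi v=u_*+(v-u_*)_+-(v-u^*)_+$ and $H^\gamma(0,1;H)=L^2(\Omega;H^\gamma(0,1))$. Squaring \eqref{eq:scalar} and integrating over $\Omega$ gives
\[
\nm{\dd_\delta^2\Pi v}_{L^2(0,1-2\delta;H)}\le C\delta^{3/2}\nm v_{H^\gamma(0,1;H)} .
\]
If $\beta'>3/2$, choose $\gamma<\beta'$; the right side is then at most $C\delta^\beta\nm v_{B^{\beta'}}$. If $\beta'\le3/2$, choose $\gamma$ with $3\beta'/(2\gamma)\ge\beta$. Since $\Pi$ is $1$-Lipschitz, \eqref{eq:K} gives
\[
\nm{\dd_\delta^2\Pi v}_{L^2}\le C\inf_{v=v_0+v_1}\big(\nm{v_0}_{L^2}+\delta^{3/2}\nm{v_1}_{H^\gamma}\big)\le C\delta^{3\beta'/(2\gamma)}\nm v_{B^{\beta'}}\le C\delta^\beta\nm v_{B^{\beta'}}.
\]
Apply this on each rescaled $J_j$, and use $\nm{\Pi v(t)}_H\le\nm{\Pi0}_H+\nm{v(t)}_H$.
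\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:regu}.}
By Lemma~\ref{lem:z} and Remark~\ref{rem:X}, $z$ lies in every $\X^\beta$. Put $\beta_*:=\min\{s,3/2\}=\theta_1-\alpha$, and suppose that $u\in\X^\beta$ with $0\le\beta\le\beta_*$. This is true for $\beta=0$ because $u\in U_{\rm ad}$. Lemma~\ref{lem:smooth} gives $y-y_d\in\X^\beta$ and then $p\in\X^{\beta+\alpha}$. Lemma~\ref{lem:trunc} gives $u\in\X^{\min\{\beta+\alpha/2,\,\beta_*\}}$. After finitely many repetitions, $u\in\X^{\beta_*}$.

It follows that $y\in\X^{\theta_1}$. Since $\min\{s,\theta_1\}=\theta_2-\alpha$, we obtain $y-y_d\in\X^{\theta_2-\alpha}$ and $p\in\X^{\theta_2}$.\hfill$\blacksquare$

\section{Discretization}\label{sec:disc}
Let $k\ge0$ and $M\ge2$ be integers, and let $\sigma_1,\sigma_2\ge1$. We use the grid of \cite{WLX},
\[
t_n:=\frac T2\Big(\frac nM\Big)^{\sigma_1},\qquad t_{2M-n}:=T-\frac T2\Big(\frac nM\Big)^{\sigma_2}\qquad(0\le n\le M),
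\]
with elements $I_n:=(t_{n-1},t_n)$ of length $\tau_n$. Let $\mathcal P_\tau$ consist of the scalar functions that are polynomials of degree at most $k$ on each $I_n$. Let $\mathcal V_h\subset\dot H^1$ be the continuous piecewise linear space on a shape regular triangulation of mesh size $h$. Quasi-uniformity is not required.

Since $\alpha<1$, both $\mathcal W_\tau:=\mathcal P_\tau\otimes\dot H^1$ and $\mathcal W_{h\tau}:=\mathcal P_\tau\otimes\mathcal V_h$ are subspaces of $W$. Replacing $W$ by these spaces in \eqref{eq:weak} defines $S_\tau,S_\tau^*,z_\tau$ and $S_{h\tau},S^*_{h\tau},z_{h\tau}$, respectively. By coercivity these are uniformly bounded.

The discrete problem is \eqref{eq:model} with the state replaced by $S_{h\tau}u+z_{h\tau}$. Its unique solution satisfies
\begin{equation}\label{eq:dopt}
Y=S_{h\tau}U+z_{h\tau},\qquad P=S_{h\tau}^*(Y-y_d),\qquad U=\Pi(-P/\nu).
\end{equation}

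Fix a sufficiently small $\epsilon>0$, and set
\[
\langle\theta\rangle:=\begin{cases}\min\{\theta,k+1\}&\text{if }\theta\ne k+1,\\ k+1-\epsilon&\text{if }\theta=k+1,\end{cases}\qquad
\rho_0:=\begin{cases}\min\{2,1/\alpha+2r\}&\text{if }(\alpha,r)\ne(\frac12,0),\\2-\epsilon&\text{if }(\alpha,r)=(\frac12,0).\end{cases}
\]
Put $\rho_1:=\langle\theta_1\rangle$ and $\rho_2:=\langle\theta_2\rangle$, so that $\rho_1\le\rho_2\le\rho_1+\alpha$. The symbol $\lesssim$ hides constants independent of $h$ and $M$.

\begin{theorem}\label{thm:main}
Let $y_0\in\dot H^{2r}$ with $0\le r\le1$, and let $y_d\in\X^s$ with $s>0$. If $\sigma_1,\sigma_2\ge1$ satisfy
\begin{equation}\label{eq:sigma}
\sigma_1>\frac{2\rho_2-\alpha}{1-\alpha+2\alpha r},\qquad\sigma_2>\frac{2\rho_2-\alpha}{1+\alpha},
\end{equation}
then
\begin{align}
\nm{u-U}+\nm{p-P}&\lesssim h^2+M^{-\rho_2},\label{eq:main-u}\\
\nm{y-Y}&\lesssim h^{\rho_0}+M^{-\rho_1}.\label{eq:main-y}
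\end{align}
\end{theorem}

\begin{remark}
For $k=0$ and $s=1$ we have $\rho_1=\rho_2=1$, and \eqref{eq:sigma} is the grading condition of \cite{WLX}. Thus the theorem contains \eqref{eq:old}. The bound \eqref{eq:main-u} explains the nearly second order spatial convergence of the control reported there for $\alpha=0.8$.
\end{remark}

\begin{remark}
As usual for variational discretization, \eqref{eq:dopt} is assumed to be solved exactly. We do not claim that the grading in \eqref{eq:sigma} is the weakest possible.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
The hypotheses of the theorem are in force throughout this subsection. Let $Q_\tau$ be the orthogonal projection of $L^2(I;H)$ onto $\mathcal P_\tau\otimes H$. Put $\Lambda:=\Id-Q_\tau$ and
\[
\eta_n(v)^2:=\snm{\Lambda v}^2_{H^{\alpha/2}(I_n;H)}+\nm{\Lambda v}^2_{L^2(I_n;\dot H^1)} .
\]
Scaling and the Bramble--Hilbert lemma give
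\begin{equation}\label{eq:BH}
\begin{aligned}
\snm{\Lambda v}_{H^{\alpha/2}(I_n;H)}&\lesssim\min\big\{\snm v_{H^{\alpha/2}(I_n;H)},\ \tau_n^{k+1-\alpha/2}\nm{v^{(k+1)}}_{L^2(I_n;H)}\big\},\\
\nm{\Lambda v}_{L^2(I_n;H)}&\lesssim\min\big\{\nm v_{L^2(I_n;H)},\ \tau_n^{k+1}\nm{v^{(k+1)}}_{L^2(I_n;H)}\big\}.
\end{aligned}
\end{equation}
Adding a constant element of $\dot H^1$ to $v$ does not change $\eta_n(v)$.

\begin{lemma}\label{lem:local}
For $v\in W$ we have $\nm{\Lambda v}_W^2\lesssim\sum_n\eta_n(v)^2$. Moreover, let $\theta\ge\alpha$, $\theta\ne k+1$ and $\rho=\min\{\theta,k+1\}$. If $J\subset I$ has length $\ell$ and all elements contained in $J$ have length at most $\delta\ell$, then
\begin{equation}\label{eq:local}
\sum_{I_n\subset J}\eta_n(v)^2\lesssim\delta^{2\rho-\alpha}\big(\ell^{1-\alpha}\nm v_{\theta,J}^2+\ell\,\nm{A^{1/2}v}^2_{\theta-\alpha/2,J}\big).
\end{equation}
\end{lemma}
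\begin{proof}
Let $w=\Lambda v$. Splitting the double integral in the seminorm gives
\[
\snm w^2_{H^{\alpha/2}(I;H)}\le\sum_n\Big(\snm w^2_{H^{\alpha/2}(I_n;H)}+\frac8\alpha\int_{I_n}\frac{\nm{w(t)}_H^2}{\operatorname{dist}(t,\partial I_n)^\alpha}\,\mathrm dt\Big).
\]
The function $w$ has mean zero on $I_n$, and $\alpha/2<1/2$. By the fractional Hardy inequality \cite[Theorem 1.4.4.4]{Grisvard}, the Poincar\'e inequality and scaling, the last integral is at most $C\snm w^2_{H^{\alpha/2}(I_n;H)}$. This proves the first assertion.

For \eqref{eq:local}, rescale $J$ to $(0,1)$. By \eqref{eq:BH}, the seminorm
\[
v\mapsto\Big(\sum_{I_n\subset J}\snm{\Lambda v}^2_{H^{\alpha/2}(I_n;H)}\Big)^{1/2}
\]
is bounded both by $C\nm v_{H^{\alpha/2}}$ and by $C\delta^{k+1-\alpha/2}\nm v_{H^{k+1}}$. It is therefore at most $C\delta^{\rho-\alpha/2}\nm v_{B^\theta}$: use $B^\theta\subset H^{k+1}$ if $\theta>k+1$, and \eqref{eq:K} if $\theta<k+1$. For the other part of $\eta_n$, apply the second line of \eqref{eq:BH} to $A^{1/2}v$, and use \eqref{eq:K} with $\beta_0=0$, $\beta=\rho-\alpha/2$ and $\beta_1=k+1$. Scaling back produces the factors $\ell^{1-\alpha}$ and $\ell$.
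\end{proof}

\begin{lemma}\label{lem:approx}
Let $\beta>0$ be such that $\rho:=\langle\beta+\alpha\rangle\le\rho_2$. Then
\begin{align}
\nm{\Lambda Sg}_W+\nm{\Lambda S^*g}_W&\lesssim M^{-\alpha/2}\nm g,\label{eq:a1}\\
\nm{\Lambda Sg}_W+\nm{\Lambda S^*g}_W&\lesssim M^{\alpha/2-\rho}\nm g_{\X^\beta},\label{eq:a2}\\
\nm{\Lambda z}_W&\lesssim M^{\alpha/2-\rho_2}.\label{eq:a3}
\end{align}
\end{lemma}
\begin{proof}
Since $\max_n\tau_n\lesssim M^{-1}$, estimate \eqref{eq:a1} follows from \eqref{eq:s1} and Lemma~\ref{lem:local} with $J=I$ and $\theta=\alpha$.

For \eqref{eq:a2}, let $\nm g_{\X^\beta}=1$, and let $v=Sg$ or $v=S^*g$. Replacing $\beta$ by $\beta-\epsilon$ if necessary, we may assume $\beta+\alpha\neq k+1$. Because $r\le1$, condition \eqref{eq:sigma} implies
\begin{equation}\label{eq:both}
\sigma_i(1+\alpha)>2\rho-\alpha,\qquad i=1,2.
\end{equation}
By symmetry it suffices to treat the elements with $n\le M$. Choose $n_0$, depending only on $\sigma_1$, such that $t_n\le\frac32t_{n-1}$ for $n_0<n\le M$. For $n\le n_0$, \eqref{eq:s2}, \eqref{eq:BH} and \eqref{eq:both} give
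\[
\eta_n(v)^2\lesssim\tau_n^{1+\alpha}\lesssim M^{-\sigma_1(1+\alpha)}\le M^{\alpha-2\rho}.
\]
Every other element lies in some $J_j$ with $j\ge0$: take the $j$ for which $2^{-j-2}T\le t_{n-1}<2^{-j-1}T$. We have $\tau_n\lesssim M^{-1}t_n^{1-1/\sigma_1}$, so the elements in $J_j$ satisfy $\tau_n/\ell_j\lesssim M^{-1}\ell_j^{-1/\sigma_1}$. Apply \eqref{eq:local} to $v-v(c_j)$ with $\theta=\beta+\alpha$, and use \eqref{eq:s3}. This gives
\[
\sum_{j\ge0}\sum_{I_n\subset J_j}\eta_n(v)^2\lesssim M^{\alpha-2\rho}\sum_{j\ge0}\ell_j^{\,1+\alpha-(2\rho-\alpha)/\sigma_1}.
\]
The geometric series converges by \eqref{eq:both}, which proves \eqref{eq:a2}.

For \eqref{eq:a3}, put $\gamma:=1-\alpha+2\alpha r$. Lemma~\ref{lem:z} gives $\nm{z(t)-z(t')}_H\lesssim t^{\alpha r}\ln(t/t')$ for $t'<t$, whence $\snm z^2_{H^{\alpha/2}(I_1;H)}\lesssim t_1^\gamma$. By the classical Hardy inequality and the same lemma,
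\[
\nm{z-z(t_1)}^2_{L^2(I_1;\dot H^1)}\le4\int_0^{t_1}t^2\nm{z'(t)}_{\dot H^1}^2\,\mathrm dt\lesssim t_1^\gamma .
\]
Thus $\eta_1(z)^2\lesssim t_1^\gamma$. For $n\ge2$ we have $t_n\lesssim t_{n-1}$, so \eqref{eq:BH} and Lemma~\ref{lem:z} give
\[
\eta_n(z)^2\lesssim(\tau_n/t_n)^{2k+3-\alpha}\,t_n^\gamma .
\]
Now $\tau_n/t_n\lesssim1/n$ for all $n$, and $\rho_2\le k+1$. Hence
\[
\sum_n\eta_n(z)^2\lesssim\sum_{n\le M}n^{\alpha-2\rho_2-1}(n/M)^{\sigma_1\gamma}+M^{\alpha-2k-2}\lesssim M^{\alpha-2\rho_2},
\]
because $\sigma_1\gamma>2\rho_2-\alpha$.
\end{proof}

We turn to the temporal errors. Let $y_\tau:=S_\tau u+z_\tau$.

\begin{lemma}\label{lem:time}
We have
\[
\nm{y-y_\tau}\lesssim M^{-\rho_1},\qquad\nm{(S^*-S^*_\tau)(y-y_d)}\lesssim M^{-\rho_2},\qquad\nm{S_\tau^*(y-y_\tau)}\lesssim M^{-\rho_2}.
\]
\end{lemma}
\begin{proof}
Suppose that $v\in W$ and $v_\tau\in\mathcal W_\tau$ satisfy $\mathcal B(v-v_\tau,w)=0$ for all $w\in\mathcal W_\tau$. By C\'ea's lemma, for $g\in L^2(I;H)$,
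\begin{equation}\label{eq:dual}
\snm{(v-v_\tau,g)}=\snm{\mathcal B(v-v_\tau,\Lambda S^*g)}\lesssim\nm{\Lambda v}_W\nm{\Lambda S^*g}_W .
\end{equation}
With \eqref{eq:a1} this gives $\nm{v-v_\tau}\lesssim M^{-\alpha/2}\nm{\Lambda v}_W$. The same argument applies to the adjoint form.

By Theorem~\ref{thm:regu} and Lemma~\ref{lem:approx},
\[
\nm{\Lambda y}_W\lesssim M^{\alpha/2-\rho_1},\qquad\nm{\Lambda p}_W\lesssim M^{\alpha/2-\rho_2}.
\]
The first two assertions follow. Using \eqref{eq:a1} once more, we also obtain
\begin{equation}\label{eq:op}
\nm{(S^*-S_\tau^*)g}\lesssim M^{-\alpha}\nm g .
\end{equation}

If $\rho_2=\rho_1$, the third assertion follows from the first. Suppose that $\rho_2>\rho_1$. Then $s>3/2$ and $k+1\ge3/2+\alpha$, so $\langle1+\alpha\rangle=1+\alpha<\rho_2$. Let $g\in L^2(I;H)$. By \eqref{eq:s1} and \eqref{eq:K} we can write $Sg=g_0+g_1$ with
\[
\nm{g_0}+M^{-1}\nm{g_1}_{H^1(I;H)}\lesssim M^{-\alpha}\nm g .
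\]
Apply \eqref{eq:a1} to $g_0$, and \eqref{eq:a2} with $\beta=1$ to $g_1\in H^1(I;H)\subset\X^1$. This gives
\[
\nm{\Lambda S^*Sg}_W\lesssim M^{-\alpha/2}\nm{g_0}+M^{-1-\alpha/2}\nm{g_1}_{H^1(I;H)}\lesssim M^{-3\alpha/2}\nm g .
\]
By \eqref{eq:dual},
\[
\snm{(S^*(y-y_\tau),g)}=\snm{(y-y_\tau,Sg)}\lesssim M^{-\rho_1-\alpha}\nm g .
\]
Together with \eqref{eq:op} and the first assertion, this yields $\nm{S_\tau^*(y-y_\tau)}\lesssim M^{-\rho_1-\alpha}\le M^{-\rho_2}$.
\end{proof}

For the spatial errors we write the scheme in terms of elliptic solution operators, as in \cite[Chapters 2 and 3]{Thomee}.

\begin{lemma}\label{lem:space}
For $g\in L^2(I;H)$,
\begin{align}
\nm{(S_\tau-S_{h\tau})g}+\nm{(S^*_\tau-S^*_{h\tau})g}&\lesssim h^2\nm g,\label{eq:h1}\\
\nm{S^*_{h\tau}(z_\tau-z_{h\tau})}&\lesssim h^2\nm{y_0}_H,\label{eq:h2}\\
\nm{z_\tau-z_{h\tau}}&\lesssim h^{\rho_0}\nm{y_0}_{\dot H^{2r}}.\label{eq:h3}
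\end{align}
\end{lemma}
\begin{proof}
Let $G:=A^{-1}$, and let $G_hf\in\mathcal V_h$ be the finite element approximation of $Gf$. Both operators are self-adjoint and nonnegative on $H$. Since $\Omega$ is convex, the error estimate for the Ritz projection reads
\begin{equation}\label{eq:ritz}
\nm{(G-G_h)Av}_H\lesssim h^\mu\nm v_{\dot H^\mu},\qquad v\in\dot H^2,\quad1\le\mu\le2 .
\end{equation}
In particular, $\nm{G-G_h}_{\mathcal L(H)}\lesssim h^2$.

On $\mathcal P_\tau\otimes H$, with the inner product $(\cdot,\cdot)$, define $D_\tau$ by $(D_\tau v,w)=a(v,w)$. This operator acts only in time, so it commutes with $G$ and $G_h$. We have $(D_\tau Gv,v)=a(G^{1/2}v,G^{1/2}v)\ge0$, and likewise for $G_h$. Therefore
\[
R:=(\Id+D_\tau G)^{-1},\qquad R_h:=(\Id+D_\tau G_h)^{-1}
\]
exist and have norm at most $1$. Since constants belong to $\mathcal P_\tau$, the Galerkin equations say that
\[
S_\tau=RGQ_\tau,\quad z_\tau=RGD_\tau y_0,\qquad S_{h\tau}=R_hG_hQ_\tau,\quad z_{h\tau}=R_hG_hD_\tau y_0 .
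\]
The identity $D_\tau GR=\Id-R$ gives $(\Id+D_\tau G_h)RG-G_h=(G-G_h)R$, that is,
\begin{equation}\label{eq:res}
RG-R_hG_h=R_h(G-G_h)R .
\end{equation}
This proves \eqref{eq:h1}, the second term being handled by taking adjoints.

On $\mathcal P_\tau\otimes H$ we have $S_{h\tau}^*=R_h^*G_h$. Moreover $G_hR_hD_\tau=\Id-R_h$. Hence
\[
S^*_{h\tau}(z_\tau-z_{h\tau})=R_h^*G_hR_h(G-G_h)RD_\tau y_0=R_h^*(\Id-R_h)(G-G_h)Ry_0,
\]
which proves \eqref{eq:h2}.

Finally, $RD_\tau y_0=Az_\tau$. By \eqref{eq:res} and \eqref{eq:ritz},
\[
\nm{z_\tau-z_{h\tau}}\lesssim h^{\rho_0}\nm{z_\tau}_{L^2(I;\dot H^{\rho_0})}.
\]
To bound the last norm, expand $z_\tau=\sum_i\zeta_{\lambda_i,\tau}(y_0,\phi_i)_H\phi_i$. Here $\zeta_{\lambda,\tau}\in\mathcal P_\tau$ is the Galerkin approximation of $\zeta_\lambda$ for the scalar form $b_\lambda(v,w):=a(v,w)+\lambda(v,w)_{L^2(I)}$. By Lemma~\ref{lem:ER},
\[
\snm{b_\lambda(v,w)}^2\le C\,b_\lambda(v,v)\,b_\lambda(w,w)
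\]
with $C$ independent of $\lambda$. Galerkin orthogonality and \eqref{eq:zeta} then give
\[
\lambda\nm{\zeta_{\lambda,\tau}}^2_{L^2(I)}\lesssim b_\lambda(\zeta_\lambda,\zeta_\lambda)=a(1,\zeta_\lambda)\lesssim\int_0^Tt^{-\alpha}\min\{1,\lambda^{-1}t^{-\alpha}\}\,\mathrm dt .
\]
For $\lambda\ge\lambda_1$, the integral is $O(\lambda^{-1})$ if $\alpha<1/2$, $O(\lambda^{-1}\ln(2+\lambda))$ if $\alpha=1/2$, and $O(\lambda^{1-1/\alpha})$ if $\alpha>1/2$. In each case $\lambda^{\rho_0}\nm{\zeta_{\lambda,\tau}}_{L^2(I)}^2\lesssim\lambda^{2r}$. Summing over the modes proves \eqref{eq:h3}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
We begin with the standard comparison argument \cite{Hinze}. Let
\[
\widetilde Y:=S_{h\tau}u+z_{h\tau},\qquad\widetilde P:=S_{h\tau}^*(\widetilde Y-y_d).
\]
The projection formulas in \eqref{eq:opt} and \eqref{eq:dopt} imply $(p+\nu u,U-u)\ge0$ and $(P+\nu U,u-U)\ge0$. Adding them gives
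\[
\nu\nm{u-U}^2\le(p-P,U-u)=(p-\widetilde P,U-u)-\nm{S_{h\tau}(u-U)}^2 .
\]
Thus $\nu\nm{u-U}\le\nm{p-\widetilde P}$. Next,
\begin{align*}
p-\widetilde P={}&(S^*-S_\tau^*)(y-y_d)+S_\tau^*(y-y_\tau)+(S_\tau^*-S_{h\tau}^*)(y_\tau-y_d)\\
&+S^*_{h\tau}(S_\tau-S_{h\tau})u+S^*_{h\tau}(z_\tau-z_{h\tau}).
\end{align*}
The first two terms are $O(M^{-\rho_2})$ by Lemma~\ref{lem:time}. The last three are $O(h^2)$ by \eqref{eq:h1} and \eqref{eq:h2}. Since $\widetilde P-P=S_{h\tau}^*S_{h\tau}(u-U)$, estimate \eqref{eq:main-u} follows. Estimate \eqref{eq:main-y} follows from the same two lemmas, \eqref{eq:main-u} and
\[
y-Y=(y-y_\tau)+(S_\tau-S_{h\tau})u+(z_\tau-z_{h\tau})+S_{h\tau}(u-U).
\]
\hfill$\blacksquare$

\section{Sharpness of the temporal orders}\label{sec:sharp}
A smooth target belongs to every $\X^s$, so that $\theta_1=3/2+\alpha$ and $\theta_2=3/2+2\alpha$. The next theorem shows that the resulting orders in Theorem~\ref{thm:main} cannot be raised, apart from the $\epsilon$ in the borderline cases.

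\begin{theorem}\label{thm:sharp}
Let $\alpha$, $T$ and $\Omega$ be given, and take $y_0=0$, $u_*=0$ and $u^*=1$. There exist $\nu>0$ and $y_d\in C^\infty([0,T];\dot H^2)$ with the following property. For all $k\ge0$ and $\sigma_1,\sigma_2\ge1$ there are $c>0$ and $M_0$ such that, for $M\ge M_0$ and every triangulation,
\[
\nm{u-U}\ge cM^{-\min\{k+1,\,3/2+2\alpha\}},\qquad\nm{y-Y}\ge cM^{-\min\{k+1,\,3/2+\alpha\}}.
\]
\end{theorem}

\begin{remark}
The proof uses only that $Y,P\in\mathcal P_\tau\otimes H$ and $U=\Pi(-P/\nu)$. The bounds therefore hold for every method on these grids whose output has this form.
\end{remark}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $\lambda=\lambda_1$, $\phi=\phi_1$ and $e=e_\lambda$. We may take $\phi>0$, and $\phi\in\dot H^2\subset L^\infty(\Omega)$. For an open set $O\subset\mathbb R$, let $\mathcal C^\beta(O)$ be the local H\"older--Zygmund class, with $\mathcal C^0(O)$ the locally bounded functions. Its members satisfy $\dd_\delta^mw=O(\delta^\beta)$ locally uniformly for $m>\beta$.

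\begin{lemma}\label{lem:pseudo}
If $w\in L^\infty(\mathbb R)\cap\mathcal C^\beta(O)$ with $\beta\ge0$, then $e*w$ and $\check e*w$ belong to $L^\infty(\mathbb R)\cap\mathcal C^{\beta+\alpha}(O)$.
\end{lemma}
\begin{proof}
Boundedness holds because $e\in L^1(\mathbb R)$. Let $\chi\in C_c^\infty(O)$ equal $1$ near a given compact set, and let $m>\beta$. By \eqref{eq:dF},
\[
\nm{\dd_\delta^{m+1}(e*(\chi w))}_{L^\infty}\le\nm{\dd_\delta e}_{L^1}\nm{\dd_\delta^m(\chi w)}_{L^\infty}\le C\delta^{\alpha+\beta}.
\]
The function $e*((1-\chi)w)$ is smooth near the compact set, because all derivatives of $e$ are integrable away from $0$. The same argument applies to $\check e$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:sharp}.}
\emph{Step 1: the data.} Choose $\psi_0\in C_c^\infty(I)$ with $\psi_0(t)=T/2-t$ near $T/2$, and put
\[
y_d:=-(\D_{T-}^\alpha\psi_0+\lambda\psi_0)\,\phi .
\]
This target is smooth on $[0,T]$, and $S^*y_d=-\psi_0\phi$. Consider the scalar system
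\[
\psi_y=e*\psi_u,\qquad\psi_p=\psi_0+\check e*(\mathbf 1_I\psi_y),\qquad\psi_u=\nu^{-1}\mathbf 1_I\,(-\psi_p)_+ .
\]
Since $\nm e_{L^1}=1/\lambda$, for $\nu\ge2\lambda^{-2}$ this is a contraction for $\psi_u$ in $L^\infty(I)$, and its solution satisfies $\nm{\psi_u}_{L^\infty}\le2\nm{\psi_0}_{L^\infty}/\nu$. For large $\nu$ we thus have $0\le\psi_u\phi\le1/2$. The triple $(\psi_u\phi,\psi_y\phi,\psi_p\phi)$ then satisfies \eqref{eq:opt}, so it equals $(u,y,p)$.

By Theorem~\ref{thm:regu}, $p\in\X^{3/2+2\alpha}$. Since $\Pi0=0$, Lemmas~\ref{lem:smooth} and~\ref{lem:trunc} give
\[
\nm{p-\psi_0\phi}_{\X^{3/2+2\alpha}}=\nm{S^*Su}_{\X^{3/2+2\alpha}}\le C\nm u_{\X^{3/2}}\le C\nu^{-1}\nm p_{\X^{3/2+2\alpha}},
\]
with $C$ independent of $\nu$. So the left side tends to zero as $\nu\to\infty$. By the Sobolev embedding, $\psi_p\to\psi_0$ in $C^{1,\alpha}(\overline{J_0})$. Fix $\nu$ so large that $\psi_p$ has a zero $t_*\in J_0$ with $b:=-\psi_p'(t_*)/\nu>0$.

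\emph{Step 2: the singularity at $t_*$.} Let $q:=\check e*e$, so that $q(t)=\int_0^\infty e(\xi)e(\xi+t)\,\mathrm d\xi$ for $t>0$. On $I$,
\[
\psi_p-q*\psi_u=\psi_0-\check e*(\mathbf 1_{(T,\infty)}\psi_y),
\]
and the right side is smooth in $I$ by Lemma~\ref{lem:pseudo}.

Let $w(t):=b\chi(t)(t-t_*)_+$, where $\chi\in C_c^\infty(I)$ equals $1$ near $t_*$. Near $t_*$ we have
\[
\psi_u-w=\mathbf 1_{\{t>t_*\}}\big(-\psi_p/\nu-b(t-t_*)\big)\in\mathcal C^{1+\alpha}.
\]
By Lemma~\ref{lem:pseudo}, it follows that near $t_*$
\begin{equation}\label{eq:rem}
\psi_y-e*w\in\mathcal C^{1+2\alpha},\qquad\psi_p-q*w\in\mathcal C^{1+3\alpha}.
\end{equation}
The distribution $w''$ is $b$ times the Dirac mass at $t_*$ plus a function in $C_c^\infty(I)$. Hence $(e*w)''-be(\cdot-t_*)$ and $(q*w)''-bq(\cdot-t_*)$ are smooth.

Take $m:=k+4$. For $0<t\le T/2$, the positivity in \eqref{eq:ker} and the bound \eqref{eq:kerlow} give
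\[
\snm{e^{(m-2)}(t)}\ge ct^{\alpha+1-m},\qquad
\snm{q^{(m-2)}(t)}\ge\int_0^te(\xi)\,\snm{e^{(m-2)}(\xi+t)}\,\mathrm d\xi\ge ct^{2\alpha+1-m}.
\]
Apply the mean value theorem for differences to $e*w$ and $q*w$. By \eqref{eq:rem}, the remainders have differences of higher order in $\delta$. Thus, for each fixed $L$ and all small $\delta$,
\begin{equation}\label{eq:diff}
\snm{\dd_\delta^m\psi_y(t)}\ge c_L\delta^{1+\alpha},\qquad\snm{\dd_\delta^m\psi_p(t)}\ge c_L\delta^{1+2\alpha}\qquad\text{if }0<t-t_*\le L\delta .
\end{equation}

\emph{Step 3: the error on one element.} Fix a set $\Omega_0\subset\Omega$ of positive measure on which $\phi$ is bounded below by a positive constant. Let $l\ge k+1$ be an integer, and put $\delta:=\tau_n/(l+1)$ and $I_n':=(t_{n-1},t_{n-1}+\delta)$.

Suppose that $\snm{\dd_\delta^l\psi_p}\ge\omega$ on $I_n'$ and that $u\ge\omega'>0$ on $I_n\times\Omega_0$. Since $\dd_\delta^lP=0$ on $I_n'$, for almost every $(t,x)\in I_n'\times\Omega_0$ there is $i\in\{0,\dots,l\}$ with $\snm{p-P}(t+i\delta,x)\ge c\,\omega$. On $I_n\times\Omega_0$ we have $u=-p/\nu\in[\omega',1/2]$, and so
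\[
\snm{u-U}=\snm{u-\Pi(-P/\nu)}\ge\min\{\snm{p-P}/\nu,\ \omega'\}.
\]
Summing over $i$ and integrating over $I_n'\times\Omega_0$ gives
\begin{equation}\label{eq:low-u}
\nm{u-U}^2_{L^2(I_n;H)}\ge c\,\tau_n\min\{\omega,\omega'\}^2 .
\end{equation}
In the same way, $\snm{\dd_\delta^l\psi_y}\ge\omega$ on $I_n'$ implies
\begin{equation}\label{eq:low-y}
\nm{y-Y}^2_{L^2(I_n;H)}\ge c\,\tau_n\omega^2 .
\end{equation}

\emph{Step 4: conclusion.} For large $M$, all elements near $t_*$ have length comparable to $M^{-1}$. Let $I_n$ be the second element lying entirely to the right of $t_*$. Then $t_{n-1}-t_*$ is also comparable to $M^{-1}$, so $u\ge cM^{-1}$ on $I_n\times\Omega_0$. Combining \eqref{eq:diff} with \eqref{eq:low-u} and \eqref{eq:low-y} for $l=m$ gives
\[
\nm{u-U}\ge cM^{-3/2-2\alpha},\qquad\nm{y-Y}\ge cM^{-3/2-\alpha}.
\]

It remains to prove the lower bounds $cM^{-k-1}$. On a small interval $O=(t_*,t_*+\delta_0)$ we have $\psi_u=-\psi_p/\nu>0$. Repeated use of Lemma~\ref{lem:pseudo} shows that $\psi_p$ and $\psi_y$ are smooth on $O$. By \eqref{eq:diff}, neither is a polynomial of degree at most $k$ there.

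Hence $\snm{\psi_p^{(k+1)}}$ and $\psi_u$ are bounded below by a positive constant on some compact subinterval of $O$. That subinterval contains at least $cM$ elements. On each of them \eqref{eq:low-u} holds with $l=k+1$, $\omega=cM^{-k-1}$ and $\omega'=c$. Summation gives $\nm{u-U}\ge cM^{-k-1}$. The same argument with $\psi_y$ and \eqref{eq:low-y} gives $\nm{y-Y}\ge cM^{-k-1}$.\hfill$\blacksquare$

\appendix
\section{Kernel estimates for the fractional diffusion equation}\label{sec:app}
For $\lambda>0$, the inverse Laplace transform of $(\xi^\alpha+\lambda)^{-1}$ has the classical representation \cite{Jin}
\begin{equation}\label{eq:e}
e_\lambda(t)=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\exp(-\xi t)\,\frac{\xi^\alpha}{\xi^{2\alpha}+2\lambda\xi^\alpha\cos\pi\alpha+\lambda^2}\,\mathrm d\xi,\qquad t>0.
\end{equation}
We put $e_\lambda(t):=0$ for $t\le0$. Its integral over $(0,\infty)$ is $1/\lambda$. The function
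\[
\zeta_\lambda(t):=\lambda\int_t^\infty e_\lambda(\xi)\,\mathrm d\xi
\]
is the Mittag-Leffler function $E_{\alpha,1}(-\lambda t^\alpha)$. The following estimates are standard, and we include their short proofs.

\begin{lemma}\label{lem:ker}
For every integer $m\ge0$ and $0\le\mu\le2$,
\begin{align}
0<(-1)^me_\lambda^{(m)}(t)&\le C_{\alpha,m}\lambda^{-\mu}t^{\alpha(1-\mu)-1-m},&&t>0,\label{eq:ker}\\
(-1)^me_\lambda^{(m)}(t)&\ge c_{\alpha,m,\lambda,T}\,t^{\alpha-1-m},&&0<t\le T,\label{eq:kerlow}\\
0<\zeta_\lambda(t)&\le\min\{1,\ C_\alpha\lambda^{-1}t^{-\alpha}\},&&t>0.\label{eq:zeta}
\end{align}
\end{lemma}
\begin{proof}
The denominator in \eqref{eq:e} lies between $\cos^2(\pi\alpha/2)(\xi^\alpha+\lambda)^2$ and $(\xi^\alpha+\lambda)^2$. Differentiating under the integral and using $(\xi^\alpha+\lambda)^2\ge\lambda^\mu\xi^{\alpha(2-\mu)}$ gives \eqref{eq:ker}. For \eqref{eq:kerlow}, integrate only over $\xi>1/t$, where $\xi^\alpha+\lambda\le(1+\lambda T^\alpha)\xi^\alpha$. Finally, \eqref{eq:zeta} follows from $\zeta_\lambda(0)=1$ and \eqref{eq:ker} with $m=0$ and $\mu=2$.
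\end{proof}

\begin{lemma}\label{lem:z}
Let $y_0\in\dot H^{2r}$ with $0\le r\le1$. Then $\nm{z(t)}_H\le\nm{y_0}_H$ and, for $m\ge1$ and $\mu\in\{0,1/2\}$,
\[
\nm{A^\mu z^{(m)}(t)}_H\le C_{\alpha,m}\,t^{\alpha(r-\mu)-m}\nm{y_0}_{\dot H^{2r}},\qquad 0<t\le T.
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:rep} and \eqref{eq:zeta}. For the second, use $\zeta_\lambda^{(m)}=-\lambda e_\lambda^{(m-1)}$, and apply \eqref{eq:ker} with $1+\mu-r\in[0,2]$ in place of $\mu$.
\end{proof}

\end{document}
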